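\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\r{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\d{\mathrm{d}}
\def\pf{\noindent{\it Proof}. }

\begin{document}

\centerline{\large\bf Loss of information for perturbed Bessel processes}
\centerline{\large\bf and skew Brownian motions}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} Let $X$ be a Bessel process of dimension $d>1$ started at $0$. We prove that $X_t+c\int_0^t \d s/X_s$ generates a strictly smaller filtration than $X$ if and only if $c>|d-2|/2$ or $c=(d-1)/2$. For a skew Brownian motion of parameter $a$, perturbed by $c$ times its local time, this happens if and only if $c=a\neq0$. Whenever information is lost, we compute the conditional law of the hidden process. These laws extend the uniform law in Pitman's theorem.

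\medskip
\noindent{\slshape\bfseries Keywords.} Bessel process, skew Brownian motion, filtration, Pitman's theorem, time reversal.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J65, 60J60, 60G35.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $B$ denotes a real Brownian motion issued from $0$. We consider two families of diffusions which have the Brownian scaling property and solve an equation of the form
\begin{equation}\label{X}
X_t=B_t+aA_t,\qquad t\ge0 .
\end{equation}
In the first, $a>0$, $X\ge 0$ and $A_t:=\int_0^t \d s/X_s$, so that $X$ is the Bessel process of dimension $d:=2a+1$. In the second, $a\in[-1,1]$ and $A_t:=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t1_{\{|X_s|\le\varepsilon\}}\d s$, so that $X$ is the skew Brownian motion of parameter $a$. In both cases $X$ and $B$ generate the same filtration. For $c\in\r$, define the perturbed process
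\begin{equation}\label{Y}
Y_t:=X_t+cA_t=B_t+(a+c)A_t .
\end{equation}
We say that $Y$ {\it loses information} if its completed natural filtration is strictly smaller than that of $X$. The problem is to find all the values of $c$ for which this occurs.

The classical example is the theorem of Pitman~\cite{pitman}. If $X$ is a reflecting Brownian motion ($a=1$) and $c=1$, then $Y$ is a three-dimensional Bessel process, and given the past of $Y$, the variable $X_t$ is uniform on $[0,Y_t]$; see also Rogers and Pitman~\cite{RP}. In contrast, \'Emery and Perkins~\cite{EP} showed that nothing is lost when a multiple of its local time is added to a Brownian motion ($a=0$). For the Bessel family, we refer to the discussion of loss of information in Section 17.3 of Yor~\cite{yor}. There the case $c\le0$ is elementary. The loss at $c=a$ should be regarded as known: it is a pathwise form of the intertwining between the dimensions $d$ and $d+2$ (Carmona, Petit and Yor~\cite{CPY}). Linear analogues of the problem were studied by Jeulin and Yor~\cite{JY}.\footnote{The historical attributions in this paragraph are made from memory. No proof depends on them.} To our knowledge, the complete answer was not known in any dimension $d>1$, nor for any skewness parameter $0<|a|<1$.

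We solve the problem for both families.

\begin{theorem}\label{t:bessel}
Let $X$ be the Bessel process of dimension $d>1$ started at $0$. Then $Y$ loses information if and only if
$$
c>\frac{|d-2|}{2}\qquad\hbox{or}\qquad c=\frac{d-1}{2}.
$$
Equivalently, $B_t+k\int_0^t\d s/X_s$ loses information if and only if $k>\max(\frac12,\,d-\frac32)$ or $k=d-1$.
\end{theorem}

\begin{theorem}\label{t:skew}
Let $X$ be the skew Brownian motion of parameter $a\in[-1,1]$ started at $0$. Then $Y$ loses information if and only if $c=a\neq0$.
\end{theorem}

Thus for $1<d<\frac32$, the values of $c$ at which information is lost form a half-line and one isolated point. These correspond to two mechanisms, both of which appear after reversing time. The reversed process $X$ solves a well-posed equation driven by the reversed process $Y$, and only its starting point is unknown. When $c>|d-2|/2$, nearby solutions approach each other faster than they approach $0$, and the observation cannot separate them. On the {\it Pitman line} $c=a$, the reversed $Y$ is locally a Brownian motion, so that even the zeros of $X$ are hidden.

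Here is the plan.

$\bullet$ Section \ref{s:pre}: we set up the time reversal and prove a version of Bayes' formula.

$\bullet$ Section \ref{s:recover}: we show that off the Pitman line, $Y$ determines the zeros of the Bessel process (Proposition \ref{p:zeros}). If moreover $c\le|d-2|/2$, it determines the process itself (Theorem \ref{t:noloss}).

$\bullet$ Section \ref{s:above}: we compute the conditional law of the Bessel process when $c>|d-2|/2$ (Theorem \ref{t:filter}).

$\bullet$ Section \ref{s:line}: we do the same on the Pitman line (Theorem \ref{t:line}). This gives a version of Pitman's uniform law for every skew Brownian motion with $a\ne0$.

$\bullet$ Section \ref{s:skew}: we recover the skew Brownian motion when $c\neq a$. We then show that in all cases, the entire path of $Y$ determines $X$ (Corollary \ref{c:whole}).

\section{Preliminaries}\label{s:pre}

Section \ref{s:rev} fixes the notation used in the whole paper. Section \ref{s:bayes} contains the lemma from which all our conditional laws are derived, and Section \ref{s:known} lists the results that we borrow.

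\subsection{Time reversal}\label{s:rev}

Let ${\cal Y}$ be the completed $\sigma$-field generated by $(Y_t,\,t\le1)$. By scaling, $Y$ loses no information if and only if $X_1$ is ${\cal Y}$-measurable. As $X$ is continuous, making the filtrations right-continuous would not change this criterion.

\begin{notation}
For $s\in[0,1]$, put $Z_s:=X_{1-s}$ and $w_s:=Y_{1-s}-Y_1$. The path $w$ generates ${\cal Y}$. Let $Q_x$ be the law of $w$ given $X_1=x$, and $\Pi$ the conditional law of $X_1$ given $w$.

Let $X'$ be a process on $[0,1]$ such that $X$ and $X'$ are independent and identically distributed given ${\cal Y}$. Quantities defined from $X'$ carry a prime.
\end{notation}

The process $X'$ has the law of $X$, and $Y'=Y$. No information is lost if and only if $X'_1=X_1$ a.s.

Let $m$ be the density of the speed measure: $m(x):=x^{2a}1_{\{x>0\}}$ for the Bessel process and $m(x):=1+a\,{\rm sgn}(x)$ for the skew Brownian motion. Starting points $x,y$ range over $\{m>0\}$. The transition density $p_t(x,y)$ with respect to $m(y)\d y$ is symmetric, and $X_1$ has density $\rho(x):=p_1(0,x)m(x)$. Hence given $X_1=x$, the process $Z$ is the bridge from $x$ to $0$. For $s<1$, its law on $[0,s]$ is equivalent to that of the unconditioned diffusion started at $x$, with density
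\begin{equation}\label{bridge}
p_{1-s}(Z_s,0)/p_1(x,0).
\end{equation}

In the Bessel case, $p_t(x,0)$ is a constant multiple of $t^{-d/2}e^{-x^2/2t}$. So there is a Brownian motion $\widehat B$ such that
\begin{equation}\label{sde}
\d Z_s=\d\widehat B_s+\Big(\frac a{Z_s}-\frac{Z_s}{1-s}\Big)\d s .
\end{equation}
Moreover, by \eqref{Y}, $Z$ solves the equation
\begin{equation}\label{ode}
z_s=x+w_s+c\int_0^s\frac{\d r}{z_r}
\end{equation}
with $x=X_1$. By a solution we mean a continuous function $z\ge0$ such that $1/z$ is integrable. The difference $D=\tilde z-z$ of two solutions is absolutely continuous, with derivative $-cD/(z\tilde z)$ almost everywhere. If $c>0$, then $|D|$ is nonincreasing. In that case solutions are unique, keep their order, and stay together once they have met. As long as both are positive,
\begin{equation}\label{gap}
D_s=D_0\exp\Big(-c\int_0^s\frac{\d r}{z_r\tilde z_r}\Big).
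\end{equation}

\subsection{A Bayes formula}\label{s:bayes}

We have no common dominating measure for the laws $Q_x$, so we compare them in pairs. Suppose that to each path $w$ are attached an equivalence relation $\sim$ between starting points and numbers $\lambda(x,y)\in(0,\infty)$, defined for $x\sim y$, such that $\lambda(x,y)\lambda(y,u)=\lambda(x,u)$. We assume both to be jointly measurable in $(x,y,w)$. Let $I$ be the class of $X_1$. Consider the following conditions.
\begin{enumerate}[(a)]
\item For all $x,y$, we have $\rho(y)\,Q_y(\d w)=\lambda(x,y)\,\rho(x)\,Q_x(\d w)$ on the set $\{w: x\sim y\}$.
\item Almost surely, $I$ has positive Lebesgue measure.
\item Almost surely, $X_1'\sim X_1$.
\end{enumerate}

\begin{lemma}\label{l:bayes}
Under {\rm (a)} and {\rm (b)}, $\Pi$ is a.s.\ absolutely continuous; in particular $Y$ loses information. If {\rm (c)} holds as well, then $I$ is determined by $w$, and $\Pi$ has a density proportional to $\lambda(X_1,\cdot)1_I$.
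\end{lemma}

\pf Multiply (a) by $\d x\,\d y$, and use $\rho(x)\d x\,Q_x(\d w)=\p(w\in\d w)\,\Pi(\d x)$. For almost every $w$, we obtain
\begin{equation}\label{balance}
1_{\{x\sim y\}}\,\d x\,\Pi(\d y)=1_{\{x\sim y\}}\,\lambda(x,y)\,\Pi(\d x)\,\d y .
\end{equation}
If $N$ is Lebesgue-negligible, the right-hand side gives no mass to $\r\times N$. By (b), the class of $\Pi$-almost every $y$ has positive measure. Hence $\Pi(N)=0$.

Condition (c) means that $\Pi$ is carried by a single class, which must be $I$. Integrate \eqref{balance} over $x\in K$, where $K\subset I$ is bounded and has Lebesgue measure $|K|>0$. This gives
$$
|K|\,\Pi(\d y)=\Big(\int_K\lambda(x,X_1)\,\Pi(\d x)\Big)\lambda(X_1,y)1_I(y)\,\d y. \qquad\Box
$$

\subsection{Classical facts}\label{s:known}

The index of a Bessel process of dimension $\delta$ is $\frac\delta2-1$.

\begin{proposition}[Revuz and Yor \cite{RY}, Chapter XI; Dufresne \cite{dufresne}]\label{p:bes} \hfill
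\begin{enumerate}[(i)]
\item A Bessel process of dimension $\delta\ge2$ has no zero at positive times. If $1<\delta<2$, its zero set is a translate of the closed range of a stable subordinator of index $1-\frac\delta2$. Almost surely, this set has no isolated point, and its intersection with each open interval is either empty or of Hausdorff dimension $1-\frac\delta2$. When the process starts at $0$, the first zero after time $1$ exceeds $t$ with probability $O(t^{\delta/2-1})$.
\item (Williams' time reversal.) Let $\mu>0$. A Bessel process of index $\mu$ started at $0$, reversed from its last passage at $x$, is a Bessel process of index $-\mu$ started at $x$ and killed at $0$.
\item (Lamperti's representation.) This killed process $R$ can be written as $R_s=x\exp(\gamma_{h}-\mu h)$, where $h=\int_0^sR_r^{-2}\d r$ runs over $[0,\infty)$ and $\gamma$ is a Brownian motion. The reciprocal of $2\int_0^\infty e^{2\gamma_r-2\mu r}\d r$ has the gamma law of parameter $\mu$.
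\end{enumerate}
\end{proposition}

\begin{proposition}[Girsanov; see Liptser and Shiryaev \cite{LS}, Chapter 7]\label{p:gir}
Let $v=B+\int_0^\cdot\theta_s\,\d s$ on a bounded time interval, with $\theta$ progressive.
\begin{enumerate}[(i)]
\item If $N$ has Wiener measure $0$, then $\p(v\in N,\ \int\theta_s^2\,\d s<\infty)=0$.
\item Suppose that $\theta_s=b_s(v)$ for a non-anticipating functional $b$ such that $\int b_s^2\,\d s<\infty$ on every path. Then the law of $v$ is equivalent to Wiener measure, with density $\exp(\int b\,\d v-\frac12\int b^2\,\d s)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Harrison and Shepp \cite{HS}; Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM}]\label{p:sk}
For $|a|\le1$, the equation of the skew Brownian motion has a pathwise unique strong solution from every starting point. If $a\ne0$, two solutions driven by the same Brownian motion meet in finite time a.s.
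\end{proposition}

\section{Recovering the Bessel process}\label{s:recover}

In this section and the next, $X$ is the Bessel process. We put
$$
\mu:=\frac{|d-2|}2,\qquad \zeta:=\inf\{s:Z_s=0\},\qquad H_s:=\int_0^s\frac{\d r}{Z_r^2}.
$$
Almost surely, $\zeta=1$ if $d\ge2$, and $\zeta<1$ if $d<2$. We first describe how $Z$ reaches $0$.

\begin{lemma}\label{l:germ}
Let $\ell_s:=\log\frac1{\zeta-s}$. Almost surely, as $s\uparrow\zeta$:
\begin{enumerate}[(i)]
\item $H_s\to\infty$ and $(\log Z_s)/H_s\to-\mu$;
\item $Z_s^2=O\big((\zeta-s)\,\ell_s^{1/2}\big)$;
\item if $\mu>0$, then $\displaystyle\limsup\frac{e^{-2\mu H_s}}{(\zeta-s)\,\ell_s}=\infty$.
\end{enumerate}
\end{lemma}

\pf Adding a constant to $H$ does not affect these statements, so they only concern the path just before $\zeta$.

Let $\mu>0$. We may then replace $Z$ by a Bessel process of index $-\mu$ killed at $0$. This follows from \eqref{bridge} if $d<2$, and from Proposition \ref{p:bes} (ii) if $d>2$. Lamperti's representation gives
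$$
Z_s=Z_0\,e^{\gamma_{H_s}-\mu H_s},\qquad \zeta-s=Z_0^2\int_{H_s}^\infty e^{2\gamma_r-2\mu r}\d r .
$$
Since $\gamma_r=o(r)$, we get (i), and also $\ell_s=O(H_s)$. At the time $s$ when $H_s=n$,
$$
\frac{e^{-2\mu n}}{\zeta-s}=\frac{e^{-2\gamma_n}}{Z_0^2J_n},\qquad\hbox{where } J_n:=\int_0^\infty e^{2(\gamma_{n+r}-\gamma_n)-2\mu r}\d r .
$$
The $J_n$ have a common law with a polynomially decaying tail. By the Borel--Cantelli lemma, they grow at most polynomially. As $\gamma_n\le-\sqrt n$ for infinitely many integers $n$, (iii) follows.

Let $\mu=0$. By \eqref{sde} and It\^o's formula, $Z_s/(1-s)=Z_0\exp(\gamma_{H_s})$ for a Brownian motion $\gamma$. Therefore
$$
\frac s{1-s}=\int_0^s\frac{Z_r^2}{(1-r)^2}\,\d H_r=Z_0^2\int_0^{H_s}e^{2\gamma_r}\d r .
$$
Thus $H_s\to\infty$ and $\log(1-s)=o(H_s)$, which gives (i).

In all cases, Proposition \ref{p:bes} (ii) turns (ii) into a statement about a Bessel process of index $\mu$ near time $0$. Such a process is dominated by the norm of a Brownian motion of larger integer dimension, and the law of the iterated logarithm applies. $\Box$

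\medskip

The next lemma says that for $d<2$, a solution of \eqref{ode} started slightly above $Z$ has merged with $Z$ shortly after the first zero.

\begin{lemma}\label{l:coal}
Let $d<2$ and $c>0$. Let $R$ be a Bessel process of dimension $d$ with any starting point, and $T$ its first zero. Let $D$ solve
$$
D_s=\varepsilon-c\int_0^s\Big(\frac1{R_r}-\frac1{R_r+D_r}\Big)\d r
$$
until the time $T_\varepsilon$ when it reaches $0$, and let $D=0$ afterwards. Then $(T_\varepsilon-T)^+\to0$ in probability as $\varepsilon\downarrow0$.
\end{lemma}

\pf The process $D$ is well defined, because $1/R$ is locally integrable and the integrand is Lipschitz in $D$ away from $D=0$. It decreases strictly until $T_\varepsilon$. The pair $(R,D)$ is strongly Markovian and has the Brownian scaling property.

Suppose first that $R_0=0$ and $\varepsilon=1$. Put $S_0:=0$. As long as $D_{S_n}>0$, let $S_{n+1}$ be the first zero of $R$ after $S_n+D_{S_n}^2$. The pairs
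$$
\Big(\frac{D_{S_{n+1}}}{D_{S_n}},\ \frac{S_{n+1}-S_n}{D_{S_n}^2}\Big)
$$
are the successive terms of an i.i.d.\ sequence. The first coordinate lies in $[0,1)$, so $D_{S_n}$ vanishes or decays exponentially. The second has a polynomially decaying tail by Proposition \ref{p:bes} (i), so it grows at most polynomially. Hence $(S_n)$ is bounded, and $\Theta:=T_1$ is a.s.\ finite.

In general, $(T_\varepsilon-T)^+$ is distributed as $D_T^2\,\Theta$, with $\Theta$ independent of $D_T$, and $D_T\le\varepsilon$. $\Box$

\begin{proposition}\label{p:zeros}
Let $d<2$, $c>0$ and $c\ne a$. Then $X$ and $X'$ a.s.\ have the same zeros in $[0,1]$.
\end{proposition}

\pf Fix rationals $0<t_1<t_2<1$. Put $u:=t_2-t_1$ and $v_s:=Y_{t_2-s}-Y_{t_2}$ for $s\in[0,u]$. Call a path on $[0,u]$ {\it exceptional} if there are a rational $x>0$ and an open interval $J\subset(0,u)$ such that the equation \eqref{ode} driven by this path has a solution on $[0,u]$ whose zeros in $J$ form a set of Hausdorff dimension $\frac12-a$.

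When \eqref{ode} is driven by a Brownian motion, its unique solution is a Bessel process of dimension $2c+1$. Its zero set in $J$ is empty or has dimension $\frac12-c\neq\frac12-a$. So the exceptional paths are contained in a Borel set $N$ of Wiener measure $0$.

On the event that $X'>0$ on $[t_1,t_2]$, the drift $(a+c)/X'$ of $Y=Y'$ is bounded on this interval. By Proposition \ref{p:gir} (i) and the reversibility of Wiener measure, $v\notin N$ a.s.\ on this event.

We claim that $v\in N$ a.s.\ on the event that $X$ has a zero in $(t_1,t_2)$. Put $R_s:=X_{t_2-s}$, so that $v_s=R_s-R_0-c\int_0^s\d r/R_r$. We condition on $R_0$. By \eqref{bridge} and scaling, we may argue as if $R$ were an unconditioned Bessel process of dimension $d$. On $\{T<u\}$, there is an open interval $J\subset(0,u)$ with $\inf J>T$ which contains a zero of $R$. The zeros of $R$ in $J$ have dimension $\frac12-a$. By Lemma \ref{l:coal}, there is a.s.\ a rational $x=R_0+\varepsilon$ with $T_\varepsilon<\inf J$. The function $R+D$ solves \eqref{ode} driven by $v$, starts at $x$, and equals $R$ on $J$. This proves the claim.

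The two events are therefore a.s.\ disjoint. Letting $t_1,t_2$ vary, we see that every zero of $X$ in $(0,1)$ is a zero of $X'$. We conclude by symmetry. $\Box$

\begin{theorem}\label{t:noloss}
If $c\le\mu$ and $c\neq a$, then $Y$ loses no information.
\end{theorem}

\pf The difference $X'-X=c(A-A')$ starts at $0$, and its square has derivative $2c(X'-X)^2/(XX')$. It is thus identically $0$ if $c\le0$.

Let $0<c\le\mu$. Then $\zeta'=\zeta$; for $d<2$, this comes from Proposition \ref{p:zeros}. On the event $\{Z_0'>Z_0\}$ we have $Z'\ge Z$, so \eqref{gap} yields
$$
Z'_s\ge Z_s'-Z_s\ge(Z_0'-Z_0)\,e^{-\mu H_s},\qquad s<\zeta .
$$
By Lemma \ref{l:germ} (iii) applied to $Z$, the ratio $(Z_s')^2/((\zeta-s)\ell_s)$ is unbounded as $s\uparrow\zeta$. By Lemma \ref{l:germ} (ii) applied to $Z'$, it tends to $0$. Hence the event is negligible, and $Z_0'=Z_0$ a.s.\ by symmetry. $\Box$

\section{The conditional law above the threshold}\label{s:above}

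Let $c>\mu$. For every continuous path $w$ and every $x>0$, the equation \eqref{ode} has a solution $z^x$ up to its first zero $\zeta^x$. We set $\zeta^x:=\infty$ if there is no zero in $[0,1]$. Write $x\sim y$ if $x=y$, or if $\zeta^x=\zeta^y\le1$ and
\begin{equation}\label{rel}
\lim_{s\uparrow\zeta^x}\frac{z^y_s}{z^x_s}=1,\qquad
\lim_{s\uparrow\zeta^x}\frac{(z_s^y)^2-(z_s^x)^2}{1-s}=0,\qquad
\int_0^{\zeta^x}\big|(z_s^y)^{-2}-(z_s^x)^{-2}\big|\,\d s<\infty .
\end{equation}
This is an equivalence relation. Its classes are intervals, since solutions keep their order.

\begin{theorem}\label{t:filter}
Let $c>\mu$. If $d<2$, assume also that $c\neq a$. Put $q:=\frac12(a-c)(a+c-1)$. Almost surely, the class $I$ of $X_1$ is an interval of positive length determined by $w$, and $\Pi$ has a density proportional to
\begin{equation}\label{density}
x^{a+c}\exp\Big(-q\int_0^\zeta\big[(z_s^x)^{-2}-Z_s^{-2}\big]\d s\Big)\,1_I(x).
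\end{equation}
In particular, $Y$ loses information.
\end{theorem}

Replacing $Z$ in \eqref{density} by $z^y$, for any $y\in I$, only changes the normalizing constant. The density can therefore be computed from $w$ and $I$.

\medskip

\pf We check the three conditions of Lemma \ref{l:bayes} with
$$
\lambda(x,y):=\Big(\frac yx\Big)^{a+c}\exp\Big(-q\int_0^{\zeta^x}\big[(z^y_s)^{-2}-(z_s^x)^{-2}\big]\d s\Big),\qquad \lambda(x,x):=1 .
$$

{\it Condition} (a). Fix $x\ne y$. Let $S_n:=\inf\{s:z_s^x\wedge z_s^y\le\frac1n\}\wedge(1-\frac1n)$, and let ${\cal G}_n$ be generated by $w$ stopped at $S_n$. Put
$$
\Psi(s,z):=(a-c)\log z-\frac{z^2}{2(1-s)},\qquad b:=\partial_z\Psi .
$$
By \eqref{sde} and \eqref{ode}, under $Q_x$ the path $w$ is, up to $S_n$, a Brownian motion with drift $b(s,z_s^x)$. This drift is bounded on $[0,S_n]$ for every path, so Proposition \ref{p:gir} (ii) applies. A direct computation gives
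$$
\partial_s\Psi+\frac12\partial_z^2\Psi+\frac cz\,b+\frac12b^2=\frac q{z^2}-\frac{a+1/2}{1-s}.
$$
By It\^o's formula, the density of $Q_x$ on ${\cal G}_n$ with respect to Wiener measure is then
$$
(1-S_n)^{-a-1/2}\exp\Big(\Psi(S_n,z^x_{S_n})-\Psi(0,x)-q\int_0^{S_n}(z_s^x)^{-2}\d s\Big).
$$
The same holds for $y$. Since $\rho(x)e^{-\Psi(0,x)}$ is a constant multiple of $x^{a+c}$, the density of $\rho(y)Q_y$ with respect to $\rho(x)Q_x$ on ${\cal G}_n$ equals
$$
\Lambda_n:=\Big(\frac yx\Big)^{a+c}\exp\Big(\Psi(S_n,z^y_{S_n})-\Psi(S_n,z^x_{S_n})-q\int_0^{S_n}\big[(z_s^y)^{-2}-(z_s^x)^{-2}\big]\d s\Big).
$$
The event $\{x\sim y\}$ belongs to ${\cal G}_\infty:=\bigvee_n{\cal G}_n$. On this event, $S_n\uparrow\zeta^x$ and $\Lambda_n\to\lambda(x,y)$ by \eqref{rel}. In the Lebesgue decomposition on ${\cal G}_\infty$, the absolutely continuous part has density $\lim\Lambda_n$ and the singular part is carried by $\{\limsup\Lambda_n=\infty\}$. This proves (a) on ${\cal G}_\infty$.

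If $\zeta^x=\zeta^y<1$, the remaining increments of $w$ are built from a Bessel bridge from $0$ to $0$ of duration $1-\zeta^x$. By the strong Markov property, they have the same conditional law under $Q_x$ and $Q_y$. So (a) holds for the whole path.

\smallskip

{\it A criterion for equivalence.} Almost surely, $x\sim Z_0$ for every $x$ such that $\zeta^x\ge\zeta$ and, for some $\eta>0$,
\begin{equation}\label{crit}
z_s^x/Z_s-1=O(e^{-\eta H_s}),\qquad s\uparrow\zeta .
\end{equation}
Indeed, \eqref{crit} implies $\zeta^x=\zeta$ and the first condition in \eqref{rel}. The third follows from $\int e^{-\eta H}\d H<\infty$. The second is obvious if $\zeta<1$. If $\zeta=1$, integrating Lemma \ref{l:germ} (ii) gives $\liminf H_s/\ell_s^{1/2}>0$. Hence $Z_s^2e^{-\eta H_s}/(1-s)=O(\ell_s^{1/2}e^{-\eta H_s})$ tends to $0$.

\smallskip

{\it Condition} (b). Choose $\eta>0$ such that $\frac c{1+\eta}-\eta>\mu$. By Lemma \ref{l:germ} (i),
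$$
M:=\sup_{s<\zeta}\ \frac1{Z_s}\exp\Big(-\Big(\frac c{1+\eta}-\eta\Big)H_s\Big)<\infty .
$$
Let $0<\varepsilon<\eta/M$ and $D:=z^{Z_0+\varepsilon}-Z$. Note that $D_0<\eta Z_0$. As long as $D\le\eta Z$, \eqref{gap} gives $D_s\le\varepsilon e^{-cH_s/(1+\eta)}$, whence
$$
D_s/Z_s\le\varepsilon Me^{-\eta H_s}<\eta .
$$
By continuity, this bound holds on all of $[0,\zeta)$. The criterion shows that $I$ contains $[Z_0,Z_0+\eta/M)$.

\smallskip

{\it Condition} (c). We have $\zeta'=\zeta$, using Proposition \ref{p:zeros} if $d<2$. By symmetry, we may suppose that $Z_0'>Z_0$. By \eqref{gap} and Lemma \ref{l:germ} (i) applied to $Z'$,
$$
0\le1-\frac{Z_s}{Z_s'}\le(Z_0'-Z_0)\,\frac{e^{-cH_s'}}{Z_s'}=e^{-(c-\mu+o(1))H'_s}.
$$
The criterion, applied to $Z'$, gives $Z_0\sim Z_0'$. $\Box$

\begin{remark}
The exponent $q$ vanishes for $c=a$ and for $c=1-a$. In the second case, Theorems \ref{t:noloss} and \ref{t:filter} say that $B_t+\int_0^t\d s/X_s$ loses information exactly when $d<\frac52$, and that $X_1^2$ is then conditionally uniform on an interval. At $d=\frac52$, the corresponding value $c=\frac14$ is also the threshold above which two solutions of the Bessel flow can hit $0$ together (Lawler \cite{lawler}, Section 1.10), that is, the value $\kappa=8$ for SLE. The idea of comparing the gap between two solutions with their distance to $0$ is standard in that setting.
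\end{remark}

\section{The Pitman line}\label{s:line}

In this section $c=a$, and $X$ is either a Bessel process of dimension $d<2$ or a skew Brownian motion with $a\ne0$. Our argument combines reversibility, as in O'Connell and Yor \cite{OY}, with the coalescence argument behind Fill's sampling algorithm \cite{FMMR}.

If $Z$ were the unconditioned diffusion, then $w$ would be its driving Brownian motion. Let $z^x=z^x(w)$ now denote the strong solution of \eqref{X} started at $x$ and driven by $w$, in a version which is jointly measurable in $(x,w)$. By \eqref{bridge}, for $s<1$ the law $Q_x$ is equivalent on $[0,s]$ to Wiener measure, with density
\begin{equation}\label{dens2}
p_{1-s}(z_s^x,0)/p_1(x,0).
\end{equation}
Hence each $z^y$ is $Q_x$-a.s.\ well defined on $[0,1)$, and $Z=z^{X_1}$. In this section, $x\sim y$ means that $z^x=z^y$ on $[s,1)$ for some $s<1$.

\begin{theorem}\label{t:line}
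Almost surely, the class $I$ of $X_1$ is determined by $w$. Up to a Lebesgue-negligible set, it is a bounded interval of positive length, and $\Pi$ has a density proportional to $m\,1_I$. In particular, $Y$ loses information.
\end{theorem}

For the reflecting Brownian motion, Skorokhod's formula shows that the interval is $[0,Y_1]$, and we recover Pitman's uniform law. For $0<|a|<1$, the density is proportional to $1+a$ on $I\cap\r_+$ and to $1-a$ on $I\cap\r_-$.

\medskip

\pf We apply Lemma \ref{l:bayes} with $\lambda(x,y):=m(y)/m(x)$.

{\it Condition} (a). By \eqref{dens2}, on the event $\{z_s^x=z_s^y\}$ the measures $\rho(x)Q_x/m(x)$ and $\rho(y)Q_y/m(y)$ agree up to time $s$. By the Markov property of the bridges, they agree on this event up to time $1$. By pathwise uniqueness, these events a.s.\ increase to $\{x\sim y\}$ as $s\uparrow1$.

{\it Condition} (b). Let $x_\varepsilon:=Z_0+\varepsilon\,{\rm sgn}(Z_0)$. Let $T$ be the first zero of $Z$, and $T_\varepsilon$ the meeting time of $Z$ and $z^{x_\varepsilon}$. For the unconditioned diffusion, $(T_\varepsilon-T)^+\to0$ in probability. In the Bessel case, this is Lemma \ref{l:coal}. In the skew case, the two solutions are at distance $\varepsilon$ at time $T$, and it follows from Proposition \ref{p:sk} and scaling.

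For the bridge we have $T<1$ a.s., so \eqref{bridge} gives $\p(x_\varepsilon\in I)\to1$. Consequently
$$
\p(|I|>0)\ge\frac1r\int_0^r\p(x_\varepsilon\in I)\,\d\varepsilon\ \longrightarrow\ 1,\qquad r\downarrow0 .
$$
At this point we know that $\Pi$ is absolutely continuous.

{\it Condition} (c). In the Bessel case, $Z$ and $Z'$ are ordered solutions of \eqref{ode}. The larger one vanishes before time $1$, and by then they have met.

In the skew case, $Z_1=Z_1'=0$, and we have to exclude that they meet for the first time at time $1$. For fixed $x,y$, let $K_t$ be the indicator of the event that $z^x_s\neq z^y_s$ for all $s<t$ and $z_s^x-z_s^y\to0$ as $s\uparrow t$. This is a predictable functional of $z^x$. Let $\e_x$ refer to the unconditioned diffusion started at $x$, and $\e^t_x$ to its bridge to $0$ of duration $t$. For any nonnegative predictable functional $K$, one has (Fitzsimmons, Pitman and Yor \cite{FPY})
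$$
\e_x\int_0^\infty K_t\,\d A_t=\int_0^\infty p_t(x,0)\,\e_x^t[K_t]\,\d t .
$$
Our $K$ is nonzero at one time at most, and $A$ is continuous, so the left-hand side vanishes. By Fubini's theorem, there is a $t$ such that $\e^t_x[K_t]=0$ for almost all $(x,y)$. By scaling, we may take $t=1$.

Thus, almost surely, the set of $y\notin I$ such that $z^y_s\to0$ as $s\uparrow1$ is Lebesgue-negligible. Given $(X_t,\,t\le 1)$, the variable $X_1'$ has the absolutely continuous law $\Pi$, so it avoids this set. This proves (c).

Finally, two given solutions a.s.\ keep their order. For each rational $s<1$, the map $x\mapsto z_s^x$ therefore agrees almost everywhere with a monotone function. Up to a negligible set, $I$ is an increasing union of level sets of these functions, hence an interval. It is bounded because $m1_I$ is integrable. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{t:bessel}}. Theorem \ref{t:noloss} covers $c\le\mu$ with $c\neq a$. Theorem \ref{t:line} covers $c=a$ with $d<2$. Since $a>\mu$ when $d\ge2$, Theorem \ref{t:filter} covers all the other cases. $\Box$

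\section{Recovering the skew Brownian motion, and observing the whole path}\label{s:skew}

Let $X$ be the skew Brownian motion. We recognize the times which carry $\d A$ from the behaviour of $Y$ just before them, and then extract the drift by a stochastic integral. We credit this device to \'Emery and Perkins \cite{EP}, who treated $a=0$. Put
$$
G_n(t):=\frac1n\sum_{k=1}^n2^{k/2}\big(Y_t-Y_{(t-2^{-k})^+}\big),\qquad
\Gamma:=\{(t,\omega):\ G_n(t)\hbox{ does not tend to }0\}.
$$
The set $\Gamma$ is predictable in the filtration of $Y$.

\begin{proposition}\label{p:germ}
If $c\neq a$, then $\int_0^t1_\Gamma(s)\,\d Y_s=(a+c)A_t$ for all $t\ge 0$.
\end{proposition}

\pf Let $U$ be a process with the Brownian scaling property, adapted to a Brownian filtration, with $U_1$ integrable. Birkhoff's theorem and Blumenthal's zero-one law give
\begin{equation}\label{erg}
\frac1n\sum_{k=1}^n2^{k/2}U_{2^{-k}}\to\e\, U_1\qquad\hbox{a.s.}
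\end{equation}

For fixed $t>0$, the process $A$ is a.s.\ constant near $t$. Applying \eqref{erg} to the Brownian motion $B_t-B_{t-\cdot}$, we get $G_n(t)\to0$. Hence $\int1_\Gamma\,\d s=0$, and $\int1_\Gamma\,\d B=0$.

Now let $\tau_r:=\inf\{t:A_t>r\}$, with $r>0$ fixed. The excursion measure of $X$ is invariant under time reversal, so $(X_{\tau_r-s},\,s\le\tau_r)$ has the law of $(X_s,\,s\le\tau_r)$. It follows that $(Y_{\tau_r}-Y_{\tau_r-s},\,s\le\tau_r)$ has the law of $(cA_s-X_s,\,s\le\tau_r)$. By \eqref{erg} and \eqref{X},
$$
G_n(\tau_r)\to(c-a)\,\e A_1\neq0\qquad\hbox{a.s.}
$$
Therefore $\int1_{\Gamma^c}\,\d A=\int_0^\infty1_{\Gamma^c}(\tau_r)\,\d r=0$. The result follows from \eqref{Y}. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{t:skew}}. If $a+c=0$, then $Y=B$, which determines $X$ by Proposition \ref{p:sk}. Suppose that $a+c\ne0$ and $c\neq a$. By the monotone class theorem, the integral with respect to $Y$ of a bounded process which is predictable for the filtration of $Y$ is adapted to that filtration. Proposition \ref{p:germ} then shows that $A$, and with it $X=Y-cA$, is adapted to the filtration of $Y$. The remaining case, $c=a\neq0$, is contained in Theorem \ref{t:line}. $\Box$

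\medskip

In Pitman's theorem, the missing information is given back by the future infimum of $Y$. Our last result shows that the loss is temporary in all the cases considered here.

\begin{corollary}\label{c:whole}
In both families and for every $c$, the process $X$ is a.s.\ a measurable function of $(Y_t,\,t\ge0)$.
\end{corollary}

\pf We may assume that $Y$ loses information. Let $X$ and $\widetilde X$ be independent and identically distributed given the entire path of $Y$. The pair $(X,\widetilde X)$ has the Brownian scaling property. Each of $X_1$ and $\widetilde X_1$ has conditional law $\Pi$ given ${\cal Y}$. So both belong to the class $I$ of Theorem \ref{t:filter} or Theorem \ref{t:line}.

Then either $X=\widetilde X$ near time $0$, or both are nonnegative and $(\widetilde X_t^2-X_t^2)/t\to0$ by \eqref{rel}. In either case, $(\widetilde X_t-X_t)/\sqrt t\to0$ a.s.\ as $t\downarrow0$. The law of this ratio does not depend on $t$, so $\widetilde X=X$. $\Box$

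\end{document}
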